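\documentclass{article}

\usepackage{amsfonts,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\cal H}}
\def\M{{\cal M}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Two-dimensional Schr\"odinger operators with fast decaying
rational potential and prescribed $L_2$-kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note finds all possible dimensions and decay rates of the
$L_2$-kernel of an operator $L=-\Delta+u(x,y)$ whose potential is
smooth, rational and fast decaying. Put $z=x+iy=re^{i\theta}$. A nonzero
function from the kernel behaves at infinity like $\re(cz^{-k})$ with
$k\ge2$, so each rate $r^{-k}$ contributes at most two dimensions. We
prove that there is no other restriction, however fast $u$ is required
to decay, and that the expansions of the eigenfunctions at infinity can
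be prescribed to any finite order (Theorem~\ref{t3}). In particular,
{\sl for all $d$ and $N$ there is a smooth rational potential
$u=O(r^{-N})$ whose $L_2$-kernel has dimension exactly $d$ and consists
of functions that are $O(r^{-N})$.} We also determine the lists of rates
produced by $2m$ Moutard transformations from harmonic polynomials.
They are precisely the lists in which every rate occurs twice. For each
of them we give explicit potentials with rational eigenfunctions and
count the negative eigenvalues (Theorems~\ref{t1} and~\ref{t2}).

Taimanov and Tsarev \cite{TT,TT2} found two smooth rational potentials,
of orders $r^{-6}$ and $r^{-8}$, each with two rational eigenfunctions,
of orders $r^{-2}$ and $r^{-3}$ respectively. They conjectured that
their method gives arbitrarily fast decay. Further examples are due to
Chang \cite{Ch}. Adilkhanov and Taimanov \cite{AT} found numerically
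that the two operators of \cite{TT} have two-dimensional kernels and,
respectively, three and five negative eigenvalues. They conjectured that
each Moutard transformation changes the dimension of the kernel by one,
with no such bound for the negative spectrum. Multiple and strongly
localized zero modes of point scatterers in $\R^3$ appear in \cite{GN}.

The closest results come from geometry. The components of a harmonic map
$\Phi:S^2\to S^{2m}$ are rational solutions of $L\psi=0$ with
$u=-|\nabla\Phi|^2$. Thus large kernels containing pairs of fast
decaying functions are implicit in \cite{B,E}, and the formulas of
Example~1 below correspond to the twistor description of such maps (see
\cite{B,Fe}). The index and nullity of these operators are studied in
\cite{MR,EK,K}. What we add is the exact description of the kernel in
the whole polynomial Moutard class, where $u$ may change sign, and the
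realization of all remaining lists of rates, including those of odd
length.

Let $*dx=dy$, $*dy=-dx$, and put
$$
[f,g]=f\,{*dg}-g\,{*df},\qquad d[f,g]=(f\Delta g-g\Delta f)\,dx\wedge dy .
$$
If $L_0=-\Delta+u_0$ and $L_0\omega=0$, the Moutard transformation
defined by $\omega$ replaces $u_0$ by $u_0-2\Delta\log|\omega|$ and a
solution $\varphi$ by $\omega^{-1}\int[\omega,\varphi]$. Its iterations
are expressed by Pfaffians \cite{AN}. We recall the formulas and verify
them in the form needed here. Potentials and solutions are real unless
the formulas indicate otherwise.

\medskip

{\sc The Pfaffian scheme.} Let $u_0$ be real analytic and let
$\omega=(\omega_1,\dots,\omega_{2m})^\top\not\equiv0$ be a column of
solutions of $L_0\omega_j=0$. Let $\Omega$ be a skew-symmetric matrix
with $d\Omega_{jl}=[\omega_j,\omega_l]$; its value at one point is
arbitrary. Assume that $W=\Pf\Omega$ has no zeros, and put
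\begin{equation}\label{scheme}
u=u_0-2\Delta\log|W|,\qquad L=-\Delta+u,\qquad \psi=\Omega^{-1}\omega .
\end{equation}
For $m=1$ this is the construction of \cite{TT}.

\begin{lemma}\label{l1}
a) $L\psi_j=0$ and $d(\Omega^{-1})_{jl}=[\psi_j,\psi_l]$.

b) The solutions of $L\chi=0$ on $\R^2$ are exactly the functions
$\chi=\varphi+\psi^\top\eta$, where $L_0\varphi=0$ and
$d\eta_j=[\omega_j,\varphi]$. Moreover $\varphi=\chi+\omega^\top\xi$,
where $\xi=\Omega^{-1}\eta$ satisfies $d\xi_j=[\psi_j,\chi]$.
\end{lemma}

{\sc Proof.} We have $d\Omega=\omega\,{*d\omega^\top}-{*d\omega}\,\omega^\top$,
$\omega^\top\Omega^{-1}=-\psi^\top$ and $\omega^\top\psi=0$. Therefore
$$
\alpha:=d\log|W|=\tfrac12\operatorname{tr}\Omega^{-1}d\Omega=\psi^\top{*d\omega},
\qquad \Omega^{-1}d\omega=d\psi+\psi\alpha,
$$
$$
d\Omega^{-1}=-\Omega^{-1}d\Omega\,\Omega^{-1}
=\psi\,{*d\psi^\top}-{*d\psi}\,\psi^\top .
$$
Since $d{*\alpha}=-d\psi^\top\wedge d\omega$, it follows that
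$d\Omega^{-1}\wedge{*d\omega}=-\psi\,d{*\alpha}+d\psi\wedge{*\alpha}$.
Differentiating ${*d\psi}=\Omega^{-1}{*d\omega}-\psi\,{*\alpha}$ we get
$d{*d\psi}=\psi\,(u_0\,dx\wedge dy-2d{*\alpha})$. This proves a), which
is a local statement.

Given $\varphi$ and $\eta$, we have
$d\chi=d\varphi+d\psi^\top\eta-\varphi\alpha$, and hence
$$
d\xi=\psi\,{*d\psi^\top}\eta-(\chi-\varphi)\,{*d\psi}+\psi\,{*d\varphi}
-\varphi\,({*d\psi}+\psi\,{*\alpha})=\psi\,{*d\chi}-\chi\,{*d\psi}.
$$
As this form is closed, $\psi\,L\chi=0$. The vector $\psi$ is nonzero on
a dense set, so $L\chi=0$. By a), the pair $(\psi,\Omega^{-1})$ is
itself a set of data for the scheme, and it leads from $L$ back to
$L_0$. The same computation for this pair gives the converse. The lemma
is proved.

\medskip

From now on $u_0=0$. For $\kappa\in\Z$ put
$e_\kappa=r^{|\kappa|}e^{i\kappa\theta}$. From $*dz=-i\,dz$ we obtain
\begin{equation}\label{mono}
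[e_\kappa,e_\lambda]=d\bigl(-i\,s(\kappa,\lambda)\,e_\kappa e_\lambda\bigr),
\qquad s(\kappa,\lambda)=\frac{\lambda-\kappa}{|\lambda|+|\kappa|}.
\end{equation}
We also set $s(\kappa,\kappa)=0$ and $s(\kappa,\infty)=-s(\infty,\kappa)=1$.

\begin{lemma}\label{l2}
For distinct $\kappa_1,\dots,\kappa_{2m}\in\Z\cup\{\infty\}$,
$$
\Pf\bigl(s(\kappa_j,\kappa_l)\bigr)=\prod_{j<l}s(\kappa_j,\kappa_l)\ne0 .
$$
\end{lemma}

{\sc Proof.} Schur's classical identity states that
$\Pf\bigl(\frac{y_l-y_j}{y_l+y_j}\bigr)=\prod_{j<l}\frac{y_l-y_j}{y_l+y_j}$.
Take $y_j$ equal to $\varepsilon^2/|\kappa_j|$, $\varepsilon$, $\kappa_j$
or $1/\varepsilon$ according as $\kappa_j$ is negative, zero, positive
or infinite, and let $\varepsilon\to0$. The lemma is proved.

\medskip

{\sc Harmonic polynomials.} Let $\omega_1,\dots,\omega_{2m}$ be a basis
of a space $\H$ of real harmonic polynomials. We regard $\Omega$ as a
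bilinear form on $\H$, so that a change of basis only multiplies $W$ by
a constant. Call $\H$ {\it paired}, with degrees
$1\le n_1<\dots<n_m$, if it has a basis $\re p_j$, $\im p_j$, where
$p_j-z^{n_j}$ is a complex-valued harmonic polynomial of degree less
than $n_j$. The $p_j$ need not be holomorphic.

\begin{theorem}\label{t1}
Let $W$ have no zeros. Then $u=o(r^{-2})$ if and only if $\H$ is paired.
In this case:

1) $u=O(r^{-3})$ and $\int u\,dx\,dy=-8\pi(n_1+\dots+n_m)$;

2) all solutions of $L\chi=0$ of polynomial growth are rational, and the
bounded ones form a space of dimension $2m+1$;

3) the solutions tending to zero at infinity are the linear combinations
of $\psi_1,\dots,\psi_{2m}$, and they have a basis of the form
$$
\re z^{-n_j}+O(r^{-n_j-1}),\qquad \im z^{-n_j}+O(r^{-n_j-1}),
\qquad j=1,\dots,m .
$$
The $L_2$-kernel has dimension exactly $2m$ if $n_1\ge2$, and $2m-2$ if
$n_1=1$.
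\end{theorem}

{\sc Proof.} Choose the basis so that the leading homogeneous parts
$h_j$ of the $\omega_j$ are linearly independent. Let $\nu_j=\deg h_j$
and $K=\sum\nu_j$. A positive degree occurs at most twice, and degree
zero at most once. Up to terms of degree less than $\nu_j+\nu_l$, the
entry $\Omega_{jl}$ equals the homogeneous primitive $\Omega^0_{jl}$ of
$[h_j,h_l]$. Hence, up to terms of degree less than $K$, $W$ equals
$W^0=\Pf\Omega^0$, which is multilinear and alternating in the $h_j$.

If a degree $\nu$ occurs twice, replace the two functions $h_j$ by
$e_\nu,e_{-\nu}$; this multiplies $W^0$ by a nonzero constant. If
$\nu>0$ occurs once, write $h_j=ce_\nu+\bar ce_{-\nu}$ with $c\ne0$. Let
$\sigma$ be the sum of the degrees that occur once. Exactly one term in
the multilinear expansion of $W^0$ is proportional to
$r^Ke^{i\sigma\theta}$, and it is nonzero by (\ref{mono}) and
Lemma~\ref{l2}. So $W^0=r^Kg(\theta)$, where $g\not\equiv0$ is a
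trigonometric polynomial of degree exactly $\sigma$.

Wherever $g\ne0$ we have $r^2u\to-2(\log|g|)''$ as $r\to\infty$. If
$u=o(r^{-2})$, then $g$ is a real exponential on an interval and is
therefore constant. Thus $\sigma=0$. Since $\dim\H$ is even, degree zero
does not occur either, and $\H$ is paired. Conversely, if $\H$ is
paired, then $W^0=cr^K$ with $c\ne0$ and $K=2\sum n_j$. This gives
$u=O(r^{-3})$, and Green's formula gives $\int u=-4\pi K$.

Let $\H$ be paired and $D=\operatorname{diag}(r^{\nu_j})$. The matrix
$D^{-1}\Omega D^{-1}$ differs by $O(1/r)$ from the invertible matrix
$\Omega^0(e^{i\theta})$. Hence $\psi_j=\psi^0_j+O(r^{-\nu_j-1})$, where
$\psi^0=(\Omega^0)^{-1}h$ and $\psi_j^0$ is homogeneous of degree
$-\nu_j$. Apply Lemma~\ref{l1}a) to $(h,\Omega^0)$ on $\R^2\setminus0$.
It shows that the $\psi^0_j$ are harmonic, because $\Delta\log|W^0|=0$.
It also shows that they are linearly independent: if $b^\top\psi^0=0$
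for a constant vector $b$, then $b^\top(\Omega^0)^{-1}$ is constant and
tends to zero at infinity, so $b=0$. Consequently the span of the
$\psi_j$ has a basis as in 3).

Now let $\chi$ be a solution of polynomial growth. Since $u$ is bounded,
$\nabla\chi$ also grows at most polynomially, and so do $\xi$ and
$\varphi$ in Lemma~\ref{l1}b). By Liouville's theorem $\varphi$ is a
polynomial, and then $\chi$ is rational. Adding
$(b^\top\omega,\Omega b)$ to $(\varphi,\eta)$ does not change $\chi$. We
may thus assume that either $\varphi=0$, or $\varphi$ has a degree $k$
different from all the $n_j$. In the first case $\eta$ is constant and
$\chi$ lies in the span of the $\psi_j$.

In the second case $\chi=\chi^0+O(r^{k-1})$ with
$\chi^0=\varphi^0+(\psi^0)^\top\eta^0$, where $\varphi^0$ is the leading
part of $\varphi$ and $\eta^0_j$ is the homogeneous primitive of
$[h_j,\varphi^0]$. The formula for the Pfaffian of a block matrix gives
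$$
W^0\chi^0=\Pf\begin{pmatrix}\Omega^0&\eta^0&h\\
-(\eta^0)^\top&0&\varphi^0\\ -h^\top&-\varphi^0&0\end{pmatrix}.
$$
Take the basis $e_{\pm n_j}$ for $h$, and take $\varphi^0=e_k$. With the
convention $e_\infty=i$, all the entries have the form
$-i\,s(\kappa,\lambda)e_\kappa e_\lambda$, where $\kappa$ and $\lambda$
run over $\pm n_1,\dots,\pm n_m,k,\infty$. Lemma~\ref{l2} yields
$$
\chi^0=\varphi^0\prod_{j=1}^m\frac{k-n_j}{k+n_j}.
$$
By linearity the same holds for $\varphi^0=\re(ce_k)$. The product is
not zero. So $\chi$ is unbounded if $k>0$, and has a nonzero limit if
$k=0$. This proves 2) and 3). Finally, square-summable solutions tend to
zero by local elliptic estimates, and $r^{-k}$ is square-summable at
infinity exactly when $k>1$. The theorem is proved.

\medskip

{\sc Example 1.} Let $p=(p_1,\dots,p_m)^\top$ consist of arbitrary
holomorphic polynomials of degrees $1\le n_1<\dots<n_m$, and put
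$$
S_{jl}=\int_0^z(p_jp_l'-p_lp_j')\,dz,\qquad
A=\begin{pmatrix}S&p\\-p^\top&0\end{pmatrix},\qquad M=1+p\,\bar p^\top .
$$
For $I\subset\{1,\dots,m\}$ let $R_I$ be the Pfaffian of the principal
submatrix of $A$ indexed by $I$ or by $I\cup\{m+1\}$, whichever has even
size. Thus $R_\emptyset=1$, $R_{\{j\}}=p_j$ and $R_{\{j,l\}}=S_{jl}$ for
$j<l$. We claim that the scheme produces the smooth potential
\begin{equation}\label{ex}
u=-2\Delta\log\sum_I|R_I(z)|^2 .
\end{equation}

Let $\H$ be spanned by $\re p_j$ and $\im p_j$. In the complex basis
$(p,\bar p)$ the matrix
$$
\Omega=i\begin{pmatrix}-S&M\\-\bar M&\bar S\end{pmatrix}
$$
has the required differential and defines a real skew form on $\H$. Up
to sign its determinant is
$$
\det\begin{pmatrix}M&S\\ \bar S&\bar M\end{pmatrix}
=\det\begin{pmatrix}1&A\\ \bar A&1\end{pmatrix}
=\det(1+A^*A)=\Bigl(\sum_I|R_I|^2\Bigr)^2 .
$$
For the first equality, eliminate the rows and columns numbered $m+1$
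and $2m+2$ from the second matrix. For the last one, note that
$\sum|R_I|^2$ is the squared norm of the exterior exponential of the
bivector $A$. Both sides are therefore invariant under
$A\mapsto UAU^\top$ with unitary $U$. Such a substitution reduces $A$ to
a direct sum of zeros and skew $2\times2$ blocks with entries
$\pm\lambda_j$, and then both sides equal $\prod(1+|\lambda_j|^2)^2$.
This proves the claim.

\begin{theorem}\label{t2}
1) The potential (\ref{ex}) is smooth and rational, and
$u\sim-c\,r^{-2n_1-2}$ with $c>0$. If $n_1\ge2$, its $L_2$-kernel has a
basis of $2m$ rational functions, two of each exact order
$r^{-n_1},\dots,r^{-n_m}$. The number of negative eigenvalues, counted
with multiplicity, is
\begin{equation}\label{count}
N_-=\sum_{j=1}^m(2n_j-1)=-\frac1{4\pi}\int u\,dx\,dy-m .
\end{equation}

2) Every paired space $\H$ admits a matrix $\Omega$ for which $W$ has no
zeros and (\ref{count}) holds. If $m=1$, then (\ref{count}) holds for
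every paired $\H$ and every $\Omega$ for which $W$ has no zeros.
\end{theorem}

Here and in the next theorem we use stereographic projection. If
$u=O(r^{-3})$, it turns the quadratic form of $L$ into that of
$-\Delta_{S^2}+q$, where $q=u(1+r^2)^2/4\in L_{3/2}(S^2)$. Smooth
functions vanishing near a given finite set are dense in $H^1(S^2)$, so
the two operators have equally many negative eigenvalues. The kernel of
$-\Delta_{S^2}+q$ is the space of bounded solutions of $L\chi=0$. Indeed,
its elements are continuous by elliptic regularity, and an isolated
singularity of a bounded solution is removable.

\medskip

{\sc Proof of Theorem \ref{t2}.} By Lemma~\ref{l2}, $R_I$ has degree
exactly $n_I=\sum_{j\in I}n_j$. For monic $p_j$ its leading coefficient
is $c_I=\prod s(n_j,n_l)$, the product being over $j<l$ in $I$. Divide
the sum in (\ref{ex}) by $|R_{\{1,\dots,m\}}|^2$, which does not affect
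$u$ for large $r$. The quotient is $1+c'r^{-2n_1}+\dots$ with $c'>0$,
where the dots stand for a convergent series of higher order terms in
$1/z$ and $1/\bar z$. This gives the asymptotics of $u$. The kernel is
described by Theorem~\ref{t1}.

To compute $N_-$ we deform the operator while keeping its nullity fixed,
a device familiar from \cite{MR,K}. Fix the degrees. Take as parameters
the matrix $\Omega(0)$ in the basis $\re p_j,\im p_j$ and the
coefficients of the complex-valued harmonic polynomials
$p_j=a_jz^{n_j}+(\text{lower terms})$, $a_j\ne0$. Let ${\cal P}$ be the
set of parameters for which $W$ has no zeros. The leading part of $W$ is
always a nonzero multiple of $r^K$. Hence ${\cal P}$ is open, and on it
$u$ varies continuously in the norm $\sup(1+r)^3|u|$. Then $q$ varies
continuously in $L_{3/2}$, so the eigenvalues of $-\Delta_{S^2}+q$ are
continuous. By Theorem~\ref{t1} exactly $2m+1$ of them vanish. Thus
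$N_-$ is locally constant on ${\cal P}$.

The family of Example~1 is connected and contains the data
$p_j=z^{n_j}$. For these data, with $t=\log r$, Cauchy's determinant
formula gives
$$
\tau(t):=\sum_I|R_I|^2=\sum_Ic_I^2e^{2n_It}
=\det\Bigl(\delta_{jl}+\frac{2\sqrt{n_jn_l}}{n_j+n_l}\,e^{(n_j+n_l)t}\Bigr).
$$
So $V=r^2u=-2(\log\tau)''$ is the reflectionless potential of Kay and
Moses \cite{KM}: the negative spectrum of $-d^2/dt^2+V$ consists of the
simple eigenvalues $-n_1^2,\dots,-n_m^2$. The quadratic form of $L$ is
$\int(f_t^2+f_\theta^2+Vf^2)\,dt\,d\theta$. By Fourier expansion in
$\theta$, $N_-$ is the number of pairs $(j,k)$ with $k\in\Z$ and
$k^2<n_j^2$. This proves 1).

Let $\H$ be any paired space. As $\varepsilon\to0$, the polynomials
$\varepsilon^{n_j}p_j(z/\varepsilon)$ tend to $z^{n_j}$. For small
$\varepsilon>0$, together with the matrix $\Omega(0)$ of the radial
example, they give a point of the same component of ${\cal P}$. A
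dilation returns us to $\H$, and it preserves $N_-$ and the absence of
zeros of $W$. If $m=1$, the only freedom for a given $\H$ is an additive
constant in $W$. The constants for which $W$ has no zeros form a
half-line, on which $N_-$ is constant. The theorem is proved.

\medskip

For $m=1$ formula (\ref{ex}) reads $u=-8|p'|^2/(1+|p|^2)^2$, and letting
$\deg p$ grow proves the conjecture of \cite{TT}. The two examples of
\cite{TT} have this form with $\deg p=2$ and $3$, so the numbers of
eigenvalues found in \cite{AT} are correct. For paired spaces with
$n_1\ge2$ the conjecture of \cite{AT} holds as well: $2m$
transformations give a kernel of dimension $2m$, while $N_-$ is
unbounded already for $m=1$.

\medskip

{\sc Example 2.} For $p_1=z^4$ and $p_2=z^5$ we get $u=-2\Delta\log\tau$
with $\tau=1+r^8+r^{10}+r^{18}/81$. This potential has order $r^{-10}$
and $16$ negative eigenvalues. Its $L_2$-kernel is spanned by the real
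and imaginary parts of
$$
z^4(9-r^{10})/\tau,\qquad z^5(9+r^8)/\tau .
$$

{\sc Arbitrary kernels.} Let $u=O(r^{-4})$ be any smooth potential. Then
$q$ is bounded, and the bounded solutions of $L\psi=0$ form a
finite-dimensional space. By the Hartman--Wintner theorem \cite{HW}, a
nonzero solution of a planar Schr\"odinger equation with bounded
potential is, near any point, a nonzero homogeneous harmonic polynomial
plus terms of higher order. In the coordinate $1/z$ this means that
every nonzero bounded solution equals $\re(cz^{-k})+o(r^{-k})$ for some
$k\ge0$, with nonzero leading term. Let $F_k$ be the space of solutions
that are $O(r^{-k})$, and put $\mu_k=\dim F_k/F_{k+1}$. The $L_2$-kernel
is $F_2$, its dimension is $\sum_{k\ge2}\mu_k$, and
\begin{equation}\label{mu}
\mu_k\in\{0,1,2\},\qquad \mu_k=0\ \mbox{ for large }k .
\end{equation}

\begin{theorem}\label{t3}
Let $\M$ be any finite-dimensional real space of functions of the form
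$\re P(1/z)$, where $P$ is a polynomial, and let $N>0$. There is a
smooth rational potential $u=O(r^{-N})$, whose denominator is a power of
$1+r^2$, and there is a linear isomorphism $h\mapsto\psi_h$ of $\M$ onto
the space of all bounded solutions of $L\psi=0$, such that
$$
\psi_h=h+O(r^{-N}),\qquad r\to\infty .
$$
In particular, every sequence $(\mu_k)_{k\ge2}$ satisfying (\ref{mu}) is
realized, for every $N$, by a smooth rational potential $u=O(r^{-N})$.
\end{theorem}

The proof starts from spherical harmonics and splits their eigenspace by
Arnold's transversality argument, as developed by Colin de Verdi\`ere
\cite{CdV}. In addition we must keep control of the expansions at
infinity and arrive at a rational potential. The following simple fact
will be used twice.

\begin{lemma}\label{l3}
Let $\Phi$ be a $C^1$ map from a neighborhood ${\cal U}$ of a point $x_0$
of a Banach space to $\R^n$. Suppose that $\Phi(x_0)=0$ and that
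$d\Phi(x_0)$ is onto. If ${\cal D}$ is a dense affine subspace, then
$\Phi({\cal U}\cap{\cal D})$ contains a neighborhood of zero.
\end{lemma}

{\sc Proof.} By density there is an $n$-dimensional linear subspace $F$
parallel to ${\cal D}$ on which $d\Phi(x_0)$ is bijective. By the
implicit function theorem the equation $\Phi(x+f)=y$ has a small
solution $f\in F$ for all $(x,y)$ near $(x_0,0)$. It remains to take
$x\in{\cal D}$. The lemma is proved.

\medskip

{\sc Proof of Theorem \ref{t3}.} Fix an integer $\ell\ge\max(N,2)$ which
bounds the degrees of the polynomials $P$ occurring in $\M$.

{\it Step 1. There is $u_1\in C_c^\infty(\R^2)$ such that the space $E$
of bounded solutions of $L_1e=0$, where $L_1=-\Delta+u_1$, has two
properties:

(i) restriction to a neighborhood of infinity identifies $E$ with the
space of all functions $\re P(1/z)$, $\deg P\le\ell$;

(ii) multiplication of functions is injective on $\operatorname{Sym}^2E$.}

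Consider the equations
\begin{equation}\label{ode}
f''=(V(t)+k^2)f,\qquad k=0,1,2,\dots,
\end{equation}
where $V$ lies in the Banach space of continuous functions such that
$e^{|t|}V(t)\to0$ at infinity, with the norm $\sup e^{|t|}|V|$. Let
$f_k^\pm$ be the Jost solutions, $f^\pm_k\sim e^{\mp kt}$ as
$t\to\pm\infty$. Their Volterra series show that they depend
analytically on $V$, locally uniformly in $t$. The Wronskian
$J_k=(f_k^-)'f_k^+-f_k^-(f_k^+)'$ is also analytic in $V$, and its
differential is $\int f_k^+f_k^-\,\delta V\,dt$.

Let $V_0=-\ell(\ell+1)/\cosh^2t$. For $V=V_0$ and $k\le\ell$, both Jost
solutions are nonzero multiples of the Legendre function
$y_k=P_\ell^k(\tanh t)$, which has exact order $e^{-k|t|}$. Hence
$J_0=\dots=J_\ell=0$ at $V_0$. The functions $y_0^2,\dots,y_\ell^2$
have different orders at infinity and so are linearly independent. By
Lemma~\ref{l3} there is $V\in C_c^\infty(\R)$, arbitrarily close to
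$V_0$, for which $J_0=\dots=J_\ell=0$.

Put $u_1=r^{-2}V(\log r)$. The functions
\begin{equation}\label{basis}
f_k^+(\log r)\cos k\theta\quad(0\le k\le\ell),\qquad
f_k^+(\log r)\sin k\theta\quad(1\le k\le\ell)
\end{equation}
solve $L_1e=0$. Near the origin they are multiples of $\re z^k$ and
$\im z^k$, and near infinity they equal $\re z^{-k}$ and $-\im z^{-k}$.
The Fourier coefficients of any bounded solution are bounded solutions
of (\ref{ode}). For $k\le\ell$ they are multiples of $f_k^+$. For
$k>\ell$ they vanish, because $V+k^2>0$ when $V$ is close to $V_0$. So
(\ref{basis}) is a basis of $E$, which proves (i).

Linear independence of the pairwise products of the functions
(\ref{basis}) is an open condition on $V$. It is therefore enough to
check it for $V_0$. In that case these functions span the spherical
harmonics of degree $\ell$, and the kernel of multiplication is
$SO(3)$-invariant. If this kernel were nonzero, it would contain a
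nonzero tensor fixed by the rotations in $\theta$, as every nonzero
representation of $SO(3)$ does. The fixed tensors are
$\sum_kb_k\bigl((y_k\cos k\theta)^{\otimes2}+(y_k\sin k\theta)^{\otimes2}\bigr)$.
Such a tensor is mapped to $\sum b_ky_k^2$, which vanishes only if all
$b_k=0$. This proves (ii).

\smallskip

Let $X_a$ be the space of continuous functions on $\R^2$ with finite
norm $\sup(1+r)^a|f|$. Put $a=\ell+1/2$ and $(f,g)=\int fg\,dx\,dy$, and
let $E^\perp\subset X_{a+2}$ be the annihilator of $E$.

{\it Step 2. For $g\in X_{a+2}$ the equation $L_1\rho=g$ has a bounded
solution if and only if $g\in E^\perp$. In that case it has exactly one
solution $\rho=Gg$ in $X_a$, and the operator $G:E^\perp\to X_a$ is
bounded.}

On the sphere the right-hand side becomes the bounded function
$g(1+r^2)^2/4$. Hence the bounded solutions are the solutions in
$H^2(S^2)$, and the first claim is the Fredholm alternative. In the
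coordinate $\zeta=1/z$ we have
$\Delta_\zeta\rho=\gamma=O(|\zeta|^{\ell-3/2})$ in a disc
$|\zeta|<\delta$. Up to a harmonic function, $\rho$ there equals
$$
\frac1{2\pi}\int_{|w|<\delta}\Bigl(\log\Bigl|1-\frac\zeta w\Bigr|
+\re\sum_{j=1}^\ell\frac{\zeta^j}{jw^j}\Bigr)\gamma(w)\,d^2w .
$$
For $|w|>2|\zeta|$ the bracket is $O(|\zeta/w|^{\ell+1})$, so this
region contributes $O(|\zeta|^{a})$. In the region $|w|<2|\zeta|$ each
term is integrable and contributes $O(|\zeta|^a)$ by scaling. Therefore
$\rho=\re P(\zeta)+O(|\zeta|^a)$ with $\deg P\le\ell$. By (i) we can
subtract an element of $E$ and obtain a solution in $X_a$. It is unique
because $E\cap X_a=0$, and $G$ is bounded by the closed graph theorem.

\smallskip

{\it Step 3. Reduction to a symmetric form on $E$.} Let $X$ be the
closure of $C_c^\infty$ in $X_{a+2}$. Choose a subspace
$Z\subset C_c^\infty$ dual to $E$ under $(\cdot,\cdot)$, and let $\Pi$ be
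the projection of $X_{a+2}$ onto $E^\perp$ along $Z$. For small $v\in X$
and any $e\in E$ the equation
$$
\psi=e-G\Pi(v\psi)
$$
has a unique solution $\psi=T_ve$ in $X_0$. It is given by a Neumann
series and is analytic in $v$. We have
\begin{equation}\label{T}
T_ve-e\in X_a,\qquad (L_1+v)T_ve=(1-\Pi)(vT_ve)\in Z .
\end{equation}
In particular $T_v$ is injective. Define
$$
B_v(e,e')=\bigl((L_1+v)T_ve,\;T_ve'\bigr),\qquad e,e'\in E .
$$
This form is symmetric by Green's formula on the sphere. By (\ref{T}) it
is analytic in $v$, and
\begin{equation}\label{B}
B_v(e,e')=\int v\,e\,e'\,dx\,dy+O(\|v\|^2).
\end{equation}

For small $v$ the spaces $Z$ and $T_vE$ are still dual to each other. So
by (\ref{T}), $e\in\ker B_v$ if and only if $(L_1+v)T_ve=0$. Conversely,
let $\psi$ be any bounded solution of $(L_1+v)\psi=0$. By Step~2,
$v\psi\in E^\perp$. The function $e=\psi+G(v\psi)$ is bounded and solves
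$L_1e=0$, so $e\in E$ and $\psi=T_ve$. Thus $T_v$ maps $\ker B_v$
isomorphically onto the space of all bounded solutions for the potential
$u_1+v$.

\smallskip

{\it Step 4. Choice of a rational potential.} Let ${\cal R}$ consist of
the elements of $X$ that have the form $Q(x,y)/(1+r^2)^j$ with a
polynomial $Q$. This subspace is dense in $X$. Indeed, let
$f\in C_c^\infty$ and let $n$ be an integer with $2n>a+2$. By the
Weierstrass theorem, $(1+r^2)^nf$ is a uniform limit of polynomials in
the Cartesian coordinates of $S^2\subset\R^3$. Dividing these
polynomials by $(1+r^2)^n$ gives elements of ${\cal R}$ converging to
$f$ in $X$.

By (\ref{B}) and (ii), the differential of $v\mapsto B_v$ at zero maps
$X$ onto the space of all symmetric forms on $E$. By Lemma~\ref{l3} with
${\cal D}={\cal R}-u_1$, every sufficiently small symmetric form equals
$B_v$ for some small $v$ such that $u=u_1+v\in{\cal R}$. Regard $\M$ as
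a subspace of $E$ by (i), and take a small form whose kernel is exactly
$\M$. By Step~3 and (\ref{T}), the potential $u$ and the functions
$\psi_h=T_vh$ have all the required properties.

For the last assertion, let $\M$ be spanned, for each $k\ge2$, by
$\mu_k$ of the two functions $\re z^{-k}$, $\im z^{-k}$, and increase $N$
beyond $4$ and beyond every $k$ with $\mu_k\ne0$. The theorem is proved.

\medskip

The potentials of Theorem~\ref{t3} are not explicit, and we do not claim
that their eigenfunctions are rational. By Theorem~\ref{t1}, the scheme
(\ref{scheme}) with harmonic polynomials never gives $\mu_k=1$. We leave
open whether every sequence (\ref{mu}) can be realized with rational
eigenfunctions, and whether (\ref{count}) holds for all the fast
decaying potentials of Theorem~\ref{t1} when $m\ge2$.

\end{document}
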